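\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PTIME}{\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\digit}{\mathrm{digit}}
\newcommand{\addr}{\mathrm{addr}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\enc}[1]{\langle #1\rangle}

\title{Generalized Collatz maps in one variable\\ simulate Turing machines in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized Collatz map is a function on the non-negative integers that is affine on each residue class of some modulus. Conway showed in 1972 that iterating such a map can simulate a Turing machine. His simulation is exponentially slow, and the closely related simulation by Minsky's two-counter machines is doubly exponentially slow. It has been open whether one exponential can be saved in either case.

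We show that it can be saved in both. Every Turing machine is simulated by a generalized Collatz map with polynomial slowdown, and some fixed map has a $\PTIME$-complete prediction problem. A computation in space $s$ on an input of length $n$ is simulated by a two-counter machine in $2^{\poly(n+s)}$ steps. Hence two counters are at most quasi-polynomially slower than any larger number of counters.

We adapt the method behind the lower bound of G\"oller and Hilaire for parametric timed automata, which combines logspace arithmetic on very large numbers with serializability. The new step is to keep the small controller that this method needs inside the same integer as the data.
\end{abstract}

\section{Introduction}

\noindent{\bf Background.}
Two counters suffice for universal computation, as shown by Minsky~\cite{Min67}. The proof has two stages. First the tape of a Turing machine is stored in the digits of counters, so that three counters simulate $t$ steps in time $2^{O(t)}$. Then these counters are stored in the exponents of one number $2^a3^b5^c$, which raises the time to $2^{2^{O(t)}}$. Two counters are also weaker than three in an absolute sense. Given $x$ in a counter, they can neither compute $2^x$~\cite{Sch72} nor decide whether $x$ is prime~\cite{IT93}. Some encoding of the input is therefore necessary.

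Conway~\cite{Con72} used prime exponents to prove that \emph{generalized Collatz maps}, the natural relatives of the $3x+1$ map, are universal as well. His maps are purely multiplicative. In $t$ iterations they shift a fixed number of exponents by $O(t)$, which provides only $O(\log t)$ bits of working memory. The resulting slowdown is exponential, whereas maps in two variables simulate Turing machines in real time. The same gap appears in the closed-form analytic maps of Koiran and Moore~\cite{KM99}.

Comparable exponential slowdowns for 2-tag systems and Rule~110 were removed by Neary and Woods. Their survey~\cite{NW11} records that the known simulations by two counters remain doubly exponential. St\'erin and Woods~\cite[Section~1]{SW20} list the following questions as open.
\begin{enumerate}
\item Can generalized Collatz maps in one variable simulate Turing machines in polynomial time?
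\item Is it $\PTIME$-complete to predict $n$ iterations of such a map on an $n$-digit input, or is this problem in $\mathsf{NC}$?
\item When simulating Turing machines, are two-counter machines exponentially slower than three-counter machines?
\end{enumerate}
We know of no progress on them since. For instance, Draghici, Haase and Ryzhikov~\cite{DHR23} base a $\PSPACE$ lower bound on a fixed three-counter machine and point to the exponential cost of using two. It matters that the machine is fixed: for two-counter machines that are part of the input, exponentially bounded reachability is known to be $\PSPACE$-hard~\cite{CO22}.

\medskip
\noindent{\bf Our contribution.}
We answer all three questions. Generalized Collatz maps simulate Turing machines with polynomial slowdown (Theorem~\ref{thm:time}). One fixed map has a $\PTIME$-complete prediction problem (Theorem~\ref{thm:complete}). Two-counter machines simulate Turing machines in time singly exponential in the space used (Theorem~\ref{thm:space}), and so they are at most quasi-polynomially slower than three-counter machines. The input word is simply read as a number in base $4$, with an end marker.

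Our starting point is the $\mathsf{EXPSPACE}$ lower bound of G\"oller and Hilaire~\cite{GH20} for parametric timed automata, which builds on~\cite{GHOW10,GL13}. They store a huge number in a place where only its residues can be observed. A small controller recovers any digit it needs by the logspace arithmetic of Chiu, Davida and Litow~\cite{CDL01}. Serializability then reduces a space-bounded computation to counting, with only finitely many bits carried from one counter value to the next.

In~\cite{GH20} the controller has clocks of its own. We have a single integer, and every operation on the data disturbs the controller, and vice versa. Two new lemmas overcome this. The Window Lemma lets a computation in prime exponents read the last few digits of the number that it multiplies. The Digit Lemma reads a digit far from the end. It tolerates the disturbance and cancels its effect by logspace arithmetic. Each of these procedures returns only a bounded amount of information, which is all that serializability requires.

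\medskip
\noindent{\bf Overview of this paper.}
Section~\ref{sec:prelim} fixes notation and states the results. Section~\ref{sec:programs} introduces Collatz programs and translates them into the two models. Section~\ref{sec:simulations} states the Evaluation Theorem, derives our results from it, and outlines its proof. That proof occupies Sections~\ref{sec:window}, \ref{sec:digit} and~\ref{sec:evaluation}.

\section{Preliminaries}\label{sec:prelim}

Let $\N=\{0,1,\ldots\}$ and $[a,b]=\{k\in\N\mid a\le k\le b\}$. For $x\in\N$ we write $\len(x)\geq1$ for the number of binary digits of $x$. If $x<2^\lambda$, then $\bin_\lambda(x)$ is its binary expansion padded to $\lambda$ bits. For a word $v$ of digits, $\val_b(v)$ is its value in base $b$, with the least significant digit on the right. We put $\digit_i(x)=\lfloor x/4^i\rfloor\bmod 4$ and call it the digit of $x$ at \emph{position} $i$.

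The digit $2$ serves as a separator and is also written $\#$. The \emph{encoding} of $w\in\{0,1\}^*$ is
\[
\enc{w}=\val_4(\#w).
\]

All machines are deterministic, and Turing machines have input alphabet $\{0,1\}$. A function is \emph{computable in linear space} if on input $u$ it is computed in space $O(|u|+1)$, output included. Numbers are given in binary unless stated otherwise.

\begin{definition}
A function $g:\N\to\N$ is a \emph{generalized Collatz map} with \emph{modulus} $m\geq1$ if there are integers $a_r\ge1$ and $b_r\ge0$ such that
\[
g(my+r)=a_ry+b_r\qquad\text{for all }y\in\N\text{ and }r\in[0,m-1].
\]
\end{definition}

The $3x+1$ map is the example $g(2y)=y$, $g(2y+1)=3y+2$. Every fixed map $g$ gives rise to a decision problem.

\medskip
\noindent\underline{\sc $g$-Prediction}\\
{\bf INPUT:} Numbers $x$ and $i$.\\
{\bf QUESTION:} Is the bit of weight $2^i$ of $g^{\len(x)}(x)$ equal to $1$?
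\medskip

\noindent
This problem is in $\PTIME$, since each iteration adds $O(1)$ bits.

A \emph{$k$-counter machine} has a finite control with an accepting and a rejecting halting state, and $k$ counters over $\N$. A step increments, decrements or zero-tests one counter. On input $x$, the first counter initially holds $x$ and the others hold $0$.

We use the textbook simulation of a one-tape Turing machine by three counters~\cite{Min67,FMR68}. Two counters hold the two halves of the tape as numbers. The third is for scratch work and is $0$ between simulated steps. If the Turing machine uses space $s\geq 1$, then the counter values and the cost of each simulated step are bounded by $2^{O(s)}$.

We also use two results from complexity theory. The first is proved by way of Chinese remainder representation. The second rests on Barrington's Theorem~\cite{Bar89}.

\begin{theorem}[\cite{CDL01}, see also \cite{HAB02}]\label{thm:product}
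The product of a list of natural numbers, with input and output in binary, is computable in logarithmic space.
\end{theorem}

\begin{theorem}[Serializability \cite{CF91,HLSVW93}]\label{thm:serial}
For every language $A\subseteq\{0,1\}^*$ in $\PSPACE$ there are a polynomial $\ell$, a polynomial-time function $U:\{0,1\}^*\times\{0,1\}^*\to\{0,1\}$ and a deterministic finite automaton $\mathcal D$ with the following property. A word $w$ is in $A$ exactly when $\mathcal D$ accepts the sequence of bits $U(w,y)$, where $y$ runs through $\{0,1\}^{\ell(|w|)}$ in lexicographic order.
\end{theorem}

Our results are as follows.

\begin{theorem}\label{thm:time}
For every Turing machine $\mathcal M$ there are a polynomial $p$ and a generalized Collatz map $g$ with $g(1)=1$ and $g(3)=3$ such that the following holds for all $w\in\{0,1\}^*$.
\begin{enumerate}
\item If $\mathcal M$ accepts (resp.\ rejects) $w$ in $t$ steps, then the orbit of $2\enc w$ under $g$ reaches $1$ (resp.\ $3$) within $p(|w|+t)$ iterations.
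\item If $\mathcal M$ does not halt on $w$, then this orbit is unbounded.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:complete}
There is a generalized Collatz map $g$ for which {\sc $g$-Prediction} is $\PTIME$-complete under logspace reductions.
\end{theorem}

\begin{theorem}\label{thm:space}
For every Turing machine $\mathcal M$ there are a polynomial $p$ and a two-counter machine $\mathcal C$ such that $\mathcal C$ halts on $\enc w$ exactly when $\mathcal M$ halts on $w$, and with the same answer. If $\mathcal M$ halts on $w$ using space $s$, then $\mathcal C$ makes at most $2^{p(|w|+s)}$ steps.
\end{theorem}

\section{From Collatz programs to Collatz maps and two-counter machines}\label{sec:programs}

All our constructions take place in an intermediate model with one register and a finite control.

\begin{definition}
A \emph{Collatz program} has finitely many states, among them an initial state and some halting states. A \emph{configuration} $q(X)$ consists of a state $q$ and a \emph{register} value $X\in\N$. Each non-halting state $q$ has a modulus $e\ge1$ and, for each $r\in[0,e-1]$, one rule
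\[
q(ey+r)\ \longrightarrow\ q'(cy+d)\qquad(y\in\N),
\]
where $q'$ is a state and $c\ge1$ and $d\ge0$ are integers.
\end{definition}

In one step a program can branch on a residue of the register, add a constant, multiply by a positive constant, or divide by one and remember the remainder. In particular it can \emph{push} a digit $d$ in base $b$, which replaces $X$ by $bX+d$. It can also \emph{pop} a digit in base $b$, which replaces $X$ by $\lfloor X/b\rfloor$ and stores $X\bmod b$ in the control. Words are pushed from left to right, and the base is $4$ unless we say otherwise. We say that $X$ \emph{ends with} $v$ in base $b$ if $X\bmod b^{|v|}=\val_b(v)$.

A \emph{subroutine} is a Collatz program whose halting states are labeled by answers. It \emph{returns} $\alpha$ on $X$ if, started with register $X$, it halts in a state labeled $\alpha$ and \emph{the register is again $X$}. A program calls a subroutine by including a copy of its states, and it can keep finitely many bits in its control during the call. We never use recursion.

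The next lemma is standard, compare~\cite{Min67,Con72}. Consider a program with initial state $q_{\mathrm{init}}$ and two halting states. After adding unreachable states we may take its state set to be $[0,Q-1]$, where $Q\ge2$ is a power of two, $0$ is accepting and $1$ is rejecting. The \emph{code} of a configuration is the odd number
\[
\ulcorner q(X)\urcorner=2(QX+q)+1.
\]

\begin{lemma}\label{lem:translate}
For every such program the following hold.
\begin{enumerate}
\item Some two-counter machine simulates it, using $O(X+1)$ steps for a step from register value $X$.
\item There is a generalized Collatz map $g$, with modulus divisible by $2Q$, such that for all $X\in\N$
\begin{itemize}
\item $g(2X)=\ulcorner q_{\mathrm{init}}(X)\urcorner$,
\item $g(\ulcorner q(X)\urcorner)=\ulcorner q'(X')\urcorner$ whenever $q(X)\to q'(X')$, and
\item $g(\ulcorner q(X)\urcorner)=\ulcorner q(\lfloor X/2\rfloor)\urcorner$ for $q\in\{0,1\}$.
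\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
For Point 1, keep $X=ey+r$ in the first counter. Empty this counter, incrementing the second one once for every $e$ units. This leaves $y$ in the second counter and $r$ in the control. Then empty the second counter, adding $c$ to the first for each unit, and finally add $d$.

For Point 2, the three conditions define $g$ on all of $\N$. Let $D$ be a common multiple of $2$ and all moduli of the program. We check that $2QD$ is a modulus for $g$. An even residue class consists of the numbers $2X$ with $X=QDy+r$ for a fixed $r$, and there $g$ equals $2Q^2Dy+\ulcorner q_{\mathrm{init}}(r)\urcorner$. An odd class consists of the codes of $q(Dy+r)$ for fixed $q$ and $r$. These are sent to the codes of $q'(cy+d)$ for fixed $q'$, $c\ge1$ and $d\ge0$, that is, to $2Qcy+\ulcorner q'(d)\urcorner$.
\end{proof}

\section{Efficient simulations}\label{sec:simulations}

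Our central technical statement is that a Collatz program can evaluate any polynomial-time property of the word in its register, quickly and without changing that word.

\begin{theorem}[Evaluation Theorem]\label{thm:evaluation}
Let $F$ be a polynomial-time function from $\{0,1\}^*$ to a finite set. Then some subroutine returns $F(w)$ on $\enc w$ within $\poly(|w|)$ steps, for all $w\in\{0,1\}^*$.
\end{theorem}

We first deduce the results of Section~\ref{sec:prelim}. Note that pushing a bit $d$ turns $\enc w$ into $\enc{wd}$.

\subsection{Polynomial time}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Write the configurations of $\mathcal M$ as binary words in a standard way, so that the configuration $C_t$ reached after $t$ steps on $w$ has length $O(|w|+t+1)$. The \emph{transcript} of $w$ is the finite or infinite word $C_0\$C_1\$\cdots$. We represent its letters $0$, $1$, $\$$ by the blocks $00$, $01$, $10$.

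Consider a word $w11z$ in which $z$ represents a prefix of the transcript of $w$. Reading it from the right in blocks of two bits, up to the first block $11$, recovers $z$ and $w$. Let $F(w11z)$ be the next letter of the transcript, or the answer of $\mathcal M$ if there is no next letter. On all other words let $F$ be $0$. Computing $F$ requires at most $|z|+1$ steps of $\mathcal M$, so $F$ is a polynomial-time function.

Our program starts on $\enc w$ and pushes $11$. It then repeatedly evaluates $F$ by Theorem~\ref{thm:evaluation}. If the result is a letter, it pushes the corresponding block. If the result is an answer, it halts with that answer. Let $g$ be the map that Lemma~\ref{lem:translate} assigns to this program. It fixes $\ulcorner0(0)\urcorner=1$ and $\ulcorner1(0)\urcorner=3$.

Suppose that $\mathcal M$ halts after $t$ steps. The transcript has length $\poly(|w|+t)$, so the program halts after $\poly(|w|+t)$ steps with a register of $\poly(|w|+t)$ bits. The map then halves the register down to $0$ and arrives at $1$ or $3$. If $\mathcal M$ does not halt, then the register grows without bound.
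\end{proof}

\begin{remark}
The simulation is step by step: for each $t$, the configuration $C_t$ is spelled out in the digits of an iterate of index $\poly(|w|+t)$.

It also removes the exponential slowdown from the one-dimensional closed-form maps of~\cite{KM99}. On the integers, $h(x)=\frac1m\sum_{j=0}^{m-1}\cos(2\pi jx/m)$ is the indicator function of the multiples of $m$. Hence $g$ is the restriction to $\N$ of the entire function $\sum_{r=0}^{m-1}h(x-r)\,(a_r(x-r)/m+b_r)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $A\subseteq\{0,1\}^*$ be $\PTIME$-complete, and let $\mathcal M$ decide the complement of $A$ in polynomial time. Let $g$ be the map just constructed, with modulus $m$. For a suitable polynomial $T=T(|w|)$, the number $g^T(2\enc w)$ is $3$ if $w\in A$ and $1$ otherwise.

It remains to pad the input to at least $T$ bits. Put $x=2\enc w+m^{T+1}$. Then $\len(x)>T$, and $x$ is computable from $w$ in logarithmic space by Theorem~\ref{thm:product}. If two numbers are congruent modulo $m^{j+1}$, then their images under $g$ are congruent modulo $m^j$. Therefore
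\[
g^T(x)\equiv g^T(2\enc w)\pmod m.
\]
As $2Q$ divides $m$, the number $g^T(x)$ is the code of a configuration in state $1$ if $w\in A$, and in state $0$ otherwise. The same holds for all later iterates. Since $4$ divides $2Q$, the bit of weight $2$ of $g^{\len(x)}(x)$ is $1$ exactly when $w\in A$.
\end{proof}

\subsection{Polynomial space via serializability}

The program above never erases its transcript. To reuse space we count, as in~\cite{GH20}.

\begin{lemma}\label{lem:pspace}
For every $A\subseteq\{0,1\}^*$ in $\PSPACE$ there is a subroutine that returns on $\enc w$ whether $w\in A$, and whose register has $\poly(|w|)$ bits throughout.
\end{lemma}

\begin{proof}
Take $\ell$, $U$ and $\mathcal D$ from Theorem~\ref{thm:serial}. The subroutine keeps the state of $\mathcal D$ in its control. It stores a word $y=y_1\cdots y_k$ with $k\le\ell(|w|)$ by holding $\enc{w\,11\,0y_1\cdots0y_k}$ in the register. It runs as follows.
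\begin{enumerate}
\item Push $11$ and put $\mathcal D$ in its initial state.
\item While $|y|<\ell(|w|)$, push $00$.
\item Feed the bit $U(w,y)$ to $\mathcal D$.
\item Pop blocks of two digits until a block other than $01$ has been popped.
\item If that block is $00$, push $01$ and go to line 2. If it is $11$, return whether $\mathcal D$ is in an accepting state.
\end{enumerate}
The word in the register determines $w$ and $y$, so the test in line 2 and the bit in line 3 are available by Theorem~\ref{thm:evaluation}. Line 3 is executed once for each $y\in\{0,1\}^{\ell(|w|)}$, in lexicographic order. Hence the answer is correct, and the final register is $\enc w$.

Between calls the register has $O(|w|+\ell(|w|)+1)$ bits. Each call takes $\poly(|w|)$ steps and restores the register, and each step adds $O(1)$ bits. This gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
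The words $w10^k$ such that $\mathcal M$ accepts $w$ within space $k$ form a language in $\PSPACE$. So do those for which $\mathcal M$ rejects $w$ within space $k$. Our program starts on $\enc w$ and pushes $1$. It tests both languages by Lemma~\ref{lem:pspace}. If a test succeeds, it halts with the corresponding answer. Otherwise it pushes $0$ and tests again.

If $\mathcal M$ does not halt on $w$, neither does the program. If $\mathcal M$ halts using space $s$, then the program halts with $k\le s$, and its register always has $\poly(|w|+s)$ bits. A halting deterministic program repeats no configuration, so it makes $2^{\poly(|w|+s)}$ steps. Point 1 of Lemma~\ref{lem:translate} yields $\mathcal C$.
\end{proof}

\begin{corollary}\label{cor:counters}
\leavevmode
\begin{enumerate}
\item A language $A\subseteq\{0,1\}^*$ is in $\PSPACE$ if and only if some two-counter machine decides on input $\enc w$ whether $w\in A$ within $2^{\poly(|w|)}$ steps.
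\item For every $k$-counter machine $\mathcal K$ there is a two-counter machine $\mathcal C$ with the following property. If $\mathcal K$ halts on $x$ after $T$ steps and $w$ is the binary expansion of $x$, then $\mathcal C$ gives the same answer on $\enc w$ within $2^{\poly(\len(x+T))}$ steps.
\end{enumerate}
\end{corollary}

\begin{proof}
A Turing machine follows $T$ steps of a counter machine on input $x$ in space $O(\len(x+T))$. Both points result from this and Theorem~\ref{thm:space}.
\end{proof}

\subsection{Overview of the proof of the Evaluation Theorem}

We evaluate a circuit for $F$ with a controller that has $O(\log|w|)$ bits of memory. We never overwrite this memory. Instead we push each new content onto the register as a \emph{record}, that is, a binary word preceded by a separator.
\begin{itemize}
\item The Window Lemma (Section~\ref{sec:window}) computes a bounded answer from the last $s$ digits of the register, at a cost exponential in $s$. For records of logarithmic length this cost is polynomial. It allows us to push the next record one bit at a time.
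\item The Digit Lemma (Section~\ref{sec:digit}) reads the digit at any position named by the last record. It gives access to the input and to all earlier records.
\item Section~\ref{sec:evaluation} uses both lemmas to evaluate the circuit. Afterwards all records are popped.
\end{itemize}

\section{The Window Lemma}\label{sec:window}

We shall need the last digits of the register in both base $3$ and base $4$. We therefore work modulo powers of $12$.

\begin{definition}
A \emph{reader} is a Turing machine without input that has finitely many possible answers. When run \emph{on} $X\in\N$, it may write a number $k\geq 1$ in unary and receive $X\bmod 12^k$. Queries and replies count towards its space.
\end{definition}

\begin{lemma}[Window Lemma]\label{lem:window}
For every reader there is a subroutine such that the following holds for all $X\in\N$ and $s\ge1$. If the reader halts on $X$ with answer $\alpha$ using space $s$, then the subroutine returns $\alpha$ on $X$ within $2^{O(s)}\cdot\len(X)$ steps.
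\end{lemma}

We will run the reader in prime exponents, on top of a cofactor $Y$ that holds $X$. Ordinarily such a computation sees only a bounded residue of $Y$. The following test sees more. For $Z\ge1$ let $\nu(Z)$ be the largest $j$ such that $12^j$ divides $Z$.

\begin{lemma}\label{lem:parity}
There is a subroutine that returns $\nu(R-1)\bmod2$ within $O(\len(R))$ steps on every $R\in\N$ with $R\equiv1\pmod{12}$ and $5\mid R$.
\end{lemma}

\begin{proof}
First apply the rule $12y+1\mapsto12y$. The result $R-1$ is positive and not divisible by $5$. Next apply $12y\mapsto5y$ as long as the register is divisible by $12$, and count the applications modulo $2$. There are exactly $\nu(R-1)$ of them, and afterwards the exponent of $5$ in the register is $\nu(R-1)$. Applying $5y\mapsto12y$ as long as possible therefore restores $R-1$. Finally add $1$.
\end{proof}

Parities of this kind determine the discrete logarithm of $Y$ one digit at a time. The digit-by-digit scheme is the familiar one of Hensel lifting and of~\cite{PH78}.

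Let $Y\equiv1\pmod{12}$ and $k\ge1$. A \emph{probe with exponent $a\in\N$} is an operation that yields $\nu(R-1)\bmod2$ for some integer $R>1$ with
\begin{equation}\label{eq:probe}
R\equiv Y\cdot13^a\pmod{12^{k+2}}.
\end{equation}
Nothing else is assumed about $R$.

\begin{lemma}\label{lem:lift}
Given $k$, a Turing machine can compute $Y\bmod12^{k+1}$ in space $O(k)$ and time $2^{O(k)}$, using at most $144k$ probes whose exponents are less than $13\cdot12^k$.
\end{lemma}

\begin{proof}
Let $\nu_p$ denote the $p$-adic valuation. Since $13-1=4\cdot3$, the lifting-the-exponent formulas give $\nu_2(13^a-1)=2+\nu_2(a)$ and $\nu_3(13^a-1)=1+\nu_3(a)$ for all $a\ge1$. So $13$ has order $12^{i-1}$ modulo $12^i$ for every $i\ge1$.

For $j\ge1$ let $G_j$ be the group of those residues modulo $12^{j+2}$ that are congruent to $1$ modulo $12^j$. It has $144$ elements. The residue of $13^{12^{j-1}}$ belongs to $G_j$ and has order $144$, so it generates $G_j$.

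We compute numbers $a_1,\ldots,a_{k+1}$ with
\[
Y\cdot13^{a_j}\equiv1\pmod{12^j},
\]
starting with $a_1=0$. Suppose that $a_j$ is known and $j\le k$. We probe with the $144$ exponents $a=a_j+i\cdot12^{j-1}$, where $i\in[0,143]$. Modulo $12^{j+2}$ the numbers $Y\cdot13^a$ run through all of $G_j$. By~\eqref{eq:probe} and $j+2\le k+2$, so do the numbers $R$ used in these probes.

Consequently every one of these probes has $\nu(R-1)\ge j$, and at least one has $\nu(R-1)=j+1$. In particular, some probe reports a parity different from that of $j$. Every probe that does so has $\nu(R-1)\ge j+1$. We may thus take the exponent of the first such probe as $a_{j+1}$.

All exponents are at most $143\sum_{j=1}^k12^{j-1}<13\cdot12^k$, and only the current $a_j$ needs to be stored. Finally, $Y\bmod12^{k+1}$ is the inverse of $13^{a_{k+1}}$ modulo $12^{k+1}$, which can be computed within the stated bounds.
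\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Let $\Pi=5\cdot7\cdot11\cdot13\cdot17\cdot19$. The subroutine first replaces $X$ by $Y=12\Pi X+1$. Since $\Pi$ is invertible modulo $12^k$, the residue $Y\bmod12^{k+1}$ yields $X\bmod12^k$ in space $O(k)$. By Lemma~\ref{lem:lift} we may therefore replace the reader by a one-tape Turing machine that makes probes instead of queries. This machine uses space $O(s)$ and time $2^{O(s)}$, and all its probes have $k\le s$.

Since $Y$ is coprime to $\Pi$, we can represent six counters $z_1,\ldots,z_6$ in Minsky's way by the register value
\[
R=Y\cdot13^{z_1}\cdot5^{z_2}\cdot7^{z_3}\cdot11^{z_4}\cdot17^{z_5}\cdot19^{z_6}.
\]
An increment is a multiplication, a decrement is a division, and a zero test is a divisibility test. Each takes one step. We simulate the Turing machine with its tape in $z_4$ and $z_5$, and with $z_6$ as the scratch counter. The counters $z_1,z_2,z_3$ are $0$ except during probes. A probe with parameters $k$ and $a$ is carried out as follows.
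\begin{enumerate}
\item Under the control of the simulated machine, count $z_1$ up to $a$ and $z_3$ up to $k+2$. Set $z_2$ to $1$.
\item While $z_3>0$, decrement $z_3$ and multiply each of $z_2,z_4,z_5$ by $12$.
\item Call the subroutine of Lemma~\ref{lem:parity} and remember its answer.
\item While $z_2\neq1$, divide each of $z_2,z_4,z_5$ by $12$. Then reset $z_1$ and $z_2$ to $0$.
\end{enumerate}
The multiplications and divisions use $z_6$ and leave it at $0$.

At line 3, all of $z_2,\ldots,z_6$ are multiples of $12^{k+2}$. The group of units modulo $12^{k+2}$ has order $4\cdot12^{k+1}$, which divides $12^{k+2}$. So the corresponding five prime powers are congruent to $1$ modulo $12^{k+2}$, and~\eqref{eq:probe} holds. In particular $R\equiv1\pmod{12}$. Moreover $5\mid R$, because $z_2>0$. Thus Lemma~\ref{lem:parity} applies, and line 3 is a probe with exponent $a$. The loop in line 4 runs exactly $k+2$ times and restores the tape.

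When the simulated machine halts, we remember its answer and reset all counters to $0$. The register is then $Y$, and the rule $12\Pi y+1\mapsto y$ restores $X$.

The counter values, the number of counter operations and the number of probes are all $2^{O(s)}$. Hence $\len(R)\le\len(X)+2^{O(s)}$ throughout, which also bounds the cost of each execution of line 3 up to a constant factor. The total is $2^{O(s)}\cdot\len(X)$ steps.
\end{proof}

\section{The Digit Lemma}\label{sec:digit}

Reading position $i$ by the Window Lemma takes time exponential in $i$. This section reduces the time to a polynomial.

\begin{lemma}[Digit Lemma]\label{lem:digit}
Let $\addr:\{0,1\}^*\to\N$ be computable in linear space. There is a subroutine with the following property. Suppose that no digit of $X$ in base $4$ equals $3$, and that $X$ ends with $\#u$ in base $4$, where $u\in\{0,1\}^*$. Then the subroutine returns $\digit_{\addr(u)}(X)$ on $X$ within $2^{O(|u|+1)}\cdot\len(X)$ steps.
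\end{lemma}

For the rest of the section we fix such $X$ and $u$ and put
\[
L=\addr(u)+1,\qquad K=12L,\qquad\lambda=\len(K),\qquad\rho=3\lambda+4.
\]
As $\addr$ is computable in linear space, $\lambda$ and $\rho$ are $O(|u|+1)$, and $L\le2^{O(|u|+1)}$.

The subroutine performs a \emph{walk} of $L$ rounds. Each round pops one digit in base $4$ and pushes one record in base $3$. Pushing in base $3$ changes the digits in base $4$, so the popped digits are in general not those of $X$. However, $X\bmod4^L$ turns out to be a sum with one computable term for each round. Its leading digit can be found by adding rounded terms, as is customary for Chinese remainder representations~\cite{CDL01,HAB02}.

\subsection{The walk and what it computes}

Let $\tau=(2\cdot4^L+1)/3$. This is the inverse of $3$ modulo $4^L$, and its expansion in base $4$ consists of $L-1$ digits $2$ followed by a digit $3$. Let $\beta=4\tau^\rho$.

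Starting from $X_0=X$ and $c_0=A_0=0$, we define for $j=0,\ldots,L-1$, in this order,
\begin{align*}
d_j&=X_j\bmod4,\\
r_j&=\bigl(\beta^j(d_j-c_j)\bigr)\bmod4^L,\\
A_{j+1}&=\bigl(A_j+\lceil Kr_j/4^L\rceil\bigr)\bmod K,\\
v_{j+1}&=f_j\ \bin_2(d_j)\ \bin_\lambda(L)\ \bin_\lambda(j+1)\ \bin_\lambda(A_{j+1}),\\
c_{j+1}&=\val_3(\#v_{j+1}),\\
X_{j+1}&=3^\rho\lfloor X_j/4\rfloor+c_{j+1}.
\end{align*}
Here the flag $f_j$ is $1$ for $j=0$ and $0$ otherwise. The word $\#v_{j+1}$ has length $\rho$. So $X_{j+1}$ arises from $X_j$ by popping $d_j$ in base $4$ and pushing $\#v_{j+1}$ in base $3$.

\begin{claim}\label{claim:correct}
$\digit_{L-1}(X)=\lfloor A_L/(3L)\rfloor$.
\end{claim}

\begin{proof}
We have $X_j=d_j+4(X_{j+1}-c_{j+1})/3^\rho$, and hence
\[
X_j-c_j\equiv(d_j-c_j)+\beta\,(X_{j+1}-c_{j+1})\pmod{4^L}.
\]
Iterating this congruence and using $c_0=0$ and $4^L\mid\beta^L$, we obtain
\begin{equation}\label{eq:sum}
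X\equiv r_0+r_1+\cdots+r_{L-1}\pmod{4^L}.
\end{equation}

Let $\delta=\digit_{L-1}(X)$ and $\theta=(X\bmod4^L)/4^L$. All digits of $X$ are at most $2$, so $X\bmod4^{L-1}<\frac23\cdot4^{L-1}$. It follows that $\delta/4\le\theta<\delta/4+1/6$, that is,
\[
3L\delta\le K\theta<3L\delta+2L.
\]
By~\eqref{eq:sum}, the sum of the numbers $Kr_j/4^L$ is $K\theta$ plus a multiple of $K$. Rounding up its $L$ terms adds an error $\eta$ with $0\le\eta<L$. Now
\[
3L\delta\le K\theta+\eta<3L(\delta+1)<K.
\]
Hence $A_L=K\theta+\eta$, and the claim follows.
\end{proof}

Congruence~\eqref{eq:sum} is an analogue of the formula that recovers a number from the parities along its $3x+1$ orbit~\cite{Ter76,Ber94}. Each term $r_j$ has up to $2L$ bits, far too many to store in a record. This is where logspace arithmetic enters.

\begin{claim}\label{claim:space}
The word $v_{j+1}$ is computable from $L$, $j$, $A_j$, $c_j$ and $d_j$ in space $O(\lambda)$.
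\end{claim}

\begin{proof}
The five given numbers have $O(\lambda)$ bits. It suffices to compute $\lceil Kr_j/4^L\rceil$. Consider the list consisting of $4^j$, of $\rho j$ copies of $\tau$, and of $(d_j-c_j)\bmod4^L$. The number $r_j$ is formed by the lowest $2L$ bits of the product of this list.

The list has length $\poly(L)$, and any given bit of it is computable in space $O(\lambda)$. We run the algorithm of Theorem~\ref{thm:product} on the list, recomputing each input bit when it is needed. This yields any given bit of $r_j$ in space $O(\lambda)$. Multiplying by $K$, and dividing by $4^L$ with rounding up, are logspace operations too. We compose them with the product in the same way. The result is at most $K$, so it fits in $\lambda$ bits.
\end{proof}

\subsection{Proof of the Digit Lemma}

We show how a Collatz program performs the walk and then undoes it.

\medskip
\noindent{\bf Performing round $j$.}
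The register holds $X_j$. The control knows $f_j$, since it remembers whether this is the first round. The program pops $d_j$ in base $4$ and pushes $\#f_j\,\bin_2(d_j)$ in base $3$. It pushes the rest of $v_{j+1}$ one bit at a time. During this process the register has the form
\[
Z=3^{|v|+1}\lfloor X_j/4\rfloor+\val_3(\#v),
\]
where $v$ is a prefix of $v_{j+1}$ of length at least $3$. The following reader, run on $Z$, tells the program what to do next.
\begin{enumerate}
\item It reads the digits of $Z$ in base $3$ from the right, up to the first $\#$. This gives $v$, and with it $f_j$ and $d_j$.

From now on it can obtain $X_j\bmod12^k$ for any $k\geq1$. Indeed, $Z\bmod12^{k+|v|+1}$ determines $Z-\val_3(\#v)$ modulo $3^{|v|+1}12^k$. This determines $\lfloor X_j/4\rfloor$ modulo $12^k$, and $X_j=4\lfloor X_j/4\rfloor+d_j$.
\item If $f_j=1$, then $j=c_j=A_j=0$. The reader reads the digits of $X_0$ in base $4$ up to the first $\#$, obtains $u$, and computes $L$.

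If $f_j=0$, it reads the digits of $X_j$ in base $3$ up to the first $\#$ and obtains $v_j$. This word gives $L$, $j$, $A_j$ and $c_j$.
\item It computes $v_{j+1}$ by Claim~\ref{claim:space}. If $v\neq v_{j+1}$, it answers with the bit of $v_{j+1}$ that follows $v$. If $v=v_{j+1}$ and $j+1<L$, it answers ``next round''. If $v=v_{j+1}$ and $j+1=L$, it answers ``stop'' together with $\lfloor A_L/(3L)\rfloor$.
\end{enumerate}
This reader does not depend on $X$, $u$ or $j$. It has finitely many answers and uses space $O(|u|+1)$. The program calls it through the Window Lemma and acts on the answer. When the answer is ``stop'', the register holds $X_L$, and by Claim~\ref{claim:correct} the control holds $\digit_{\addr(u)}(X)$.

\medskip
\noindent{\bf Undoing the walk.}
Suppose that the register holds $X_{j+1}$. The program pops digits in base $3$ until it has popped a $\#$, and it remembers the three digits popped just before that separator. These give $f_j$ and $d_j$. The register is now $\lfloor X_j/4\rfloor$, so pushing $d_j$ in base $4$ restores $X_j$. The program repeats this until it has undone the round with $f_j=1$. The register is then $X$, and the program returns the stored digit.

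\medskip
\noindent{\bf Running time.}
There are $O(L\rho)$ pushes, pops and calls to the reader. At each call the register has at most $\len(X)+2L\rho$ bits. By the Window Lemma each call takes $2^{O(|u|+1)}(\len(X)+2L\rho)$ steps. Since $L\rho\le2^{O(|u|+1)}$, the total is $2^{O(|u|+1)}\cdot\len(X)$.\qed

\section{Proof of the Evaluation Theorem}\label{sec:evaluation}

Subroutines restore the register, so we can test the possible values of $F$ one after the other. We may thus assume that $F$ takes values in $\{0,1\}$. The empty word is recognized by its last digit being $\#$, so we may also assume that $n=|w|\ge1$.

The usual tableau construction~\cite{Lad75} gives a circuit for $F$ on words of length $n$. Its inputs are the bits $\digit_j(\enc w)$ for $j\in[0,n-1]$. It has binary NAND gates numbered $1,\ldots,S$, where $S=S(n)$ is polynomially bounded, and gate $S$ is the output. Each operand of gate $k$ is an input or a gate with a smaller number. Both $S$ and the operands of gate $k$ are computable from $n$ and $k$ in space $O(\len(n))$.

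The subroutine pushes records in base $4$, in the order
\[
\#u_0\ \#u_1\cdots\#u_n\ \#e_0\ \#e_1\cdots\#e_{2S}.
\]
The \emph{search records} $u_j$ serve to find $n$, and the \emph{evaluation records} $e_t$ serve to evaluate the circuit. For each record $u$ other than $e_{2S}$ we define a position $\addr(u)$ and a successor $\nxt(u,\delta)$, where $\delta$ is the digit found at that position.

\medskip
\noindent{\bf Search records.}
Let $u_j$ be the binary expansion of $j$ without leading zeros, so that $u_0$ is empty. Put $h(j)=\sum_{i=0}^j(|u_i|+1)$. When $u_j$ is the last record, exactly $h(j)$ digits have been pushed. Hence $\digit_j(\enc w)$ is at position
\[
\addr(u_j)=h(j)+j
\]
of the register. This digit is a bit if $j<n$, and it is $\#$ if $j=n$. In the first case the successor is $u_{j+1}$. In the second case $n$ is known, and the successor is $e_0$.

\medskip
\noindent{\bf Evaluation records.}
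Let $\mu=\len(n+2S)$ and $\sigma=2\mu+3$. For $t\in[0,2S]$ let
\[
e_t=0\ \bin_\mu(n)\ \bin_\mu(t)\ b_t.
\]
Here $b_0=0$, the bit $b_{2k-1}$ is the value of the first operand of gate $k$, and $b_{2k}$ is the value of gate $k$. The leading $0$ distinguishes these records from search records. Each word $\#e_t$ has length $\sigma$. So when $e_t$ is the last record,
\begin{itemize}
\item the bit $b_{t'}$ with $t'\le t$ is at position $(t-t')\sigma$, and
\item the input $\digit_j(\enc w)$ is at position $(t+1)\sigma+h(n)+j$.
\end{itemize}
For $k\in[1,S]$, let $\addr(e_{2k-2})$ and $\addr(e_{2k-1})$ be the positions of the first and the second operand of gate $k$, respectively. If an operand is a gate $k'<k$, we use the position of $b_{2k'}$. This bit is already present, because $2k'\le2k-2$. The successor of $e_t$ is $e_{t+1}$. Its last bit is $\delta$ if $t$ is even, and the NAND of $b_t$ and $\delta$ if $t$ is odd.

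The functions $\addr$ and $\nxt$ are computable in linear space from the record and $\delta$. On arguments that do not fit this description we give them fixed default values.

\medskip
\noindent{\bf The subroutine.}
It begins by pushing $\#u_0$, which is the single digit $\#$. Then it repeats the following, where $u$ denotes the last record.
\begin{enumerate}
\item By the Window Lemma, test whether $u$ is an evaluation record with $t=2S$. If so, remember its last bit and leave the loop.
\item By the Digit Lemma, obtain the digit $\delta$ at position $\addr(u)$. The lemma applies because all digits of the register are $0$, $1$ or $\#$.
\item Push $\#$, and then push $\nxt(u,\delta)$ one bit at a time. Each bit is supplied through the Window Lemma by a reader, one for each value of $\delta$. It reads digits in base $4$ up to the second $\#$, and so learns both $u$ and the part of the new record already pushed. It answers with the next bit or reports that the record is complete.
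\end{enumerate}
By induction the records pushed are those displayed above. The loop therefore ends with $b_{2S}=F(w)$ in the control. The subroutine now pops the records one by one, each with its separator. It stops after removing $u_0$, which is the only empty record. The register is then $\enc w$, and the subroutine returns $F(w)$.

There are $n+2S+2$ records, each of length $O(\len(n))$. So there are $\poly(n)$ calls to the two lemmas, and at each call the register has $\poly(n)$ bits. The readers in lines 1 and 3 use space $O(\len(n))$. Every call thus takes $2^{O(\len(n))}\cdot\poly(n)=\poly(n)$ steps. This proves Theorem~\ref{thm:evaluation}.\qed

\section{Conclusion}

One exponential in the simulations of Minsky and Conway is avoidable. A fixed generalized Collatz map carries out arbitrary computations with polynomial slowdown, and two-counter machines decide exactly $\PSPACE$ in time $2^{\poly(n)}$ on encoded inputs of length $n$. Prime exponents still occur in our construction, but they hold only logarithmically many bits. The data is kept in the digits of the register and is read by logspace arithmetic.

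Several questions remain. We have not optimized any of the polynomials. We do not know whether the quasi-polynomial slowdown in Corollary~\ref{cor:counters} can be made polynomial. Our bounds for time and for space come from different programs, and we do not know whether one program can achieve both. Finally, our maps have large moduli, so the results say nothing about the complexity of predicting the $3x+1$ map itself.

\end{document}
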